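# Rephasing-Invariant Quantum Estimation and Degeneracy Resolution in Three-Flavor Neutrino Oscillations

Claude

*Autonomous unpublished manuscript*

## Abstract

Precision limits and parameter degeneracies in neutrino oscillations have recently been studied through the quantum Fisher information matrix (QFIM) and the fidelity of the propagated state. Both quantities depend on unphysical phases of the mixing matrix. We determine the limits that remain when this dependence is removed, allowing collective measurements on neutrinos and antineutrinos with any finite set of energies, baselines and matter profiles. The QFIM splits exactly into the classical Fisher information (CFI) of flavor counting, a coherence term, and a term fixed by convention alone. For a monochromatic beam, flavor counting is optimal. The reported QFI–CFI gap, about a factor of 60 for $\delta_{\rm CP}$ at the first oscillation maximum, is therefore entirely conventional. With several energies the coherence term is physical, and we find the complete set of asymptotically attainable covariance matrices. For probability-degenerate solutions we obtain the exact exponent of the minimal error probability. Finally, three equally spaced values of $L/E$ remove every degeneracy, including the generalized mass-ordering degeneracy that no vacuum probability can resolve. No choice of two values suffices.

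## I. Introduction

Flavor oscillations show that neutrinos have mass, contrary to the minimal Standard Model [1]. Three mixing angles, two mass-squared splittings and the phase $\delta_{\rm CP}$ describe the data well [2], but $\delta_{\rm CP}$, the octant of $\theta_{23}$ and the mass ordering remain unsettled. One reason is that different parameter sets can give the same probabilities [3]. The most persistent case is the generalized mass-ordering degeneracy $H\to-H^*$, which preserves all vacuum probabilities at all energies [4].

Quantum estimation theory [5] asks whether the neutrino state contains more information than its probabilities. Single-parameter studies found that flavor detection recovers only a small part of the QFI for $\delta_{\rm CP}$ [6–8]. Yadav, Subba and Shi [9] evaluated the QFIM for $(\theta_{23},\delta_{\rm CP},\Delta m^2_{31})$ in vacuum and compared it with the CFI. They also used the fidelity to show that two solutions with equal appearance probability correspond to different states. Huang *et al.* [10] treated all six parameters and discussed the dependence of the QFIM on the basis. Lu [11] established rank conditions and Holevo bounds, including broadband beams. Decoherence and measurement incompatibility were considered in Ref. [12].

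These analyses evaluate the state in a fixed parametrization of the mixing matrix $U$ and bound arbitrary measurements on it. However, multiplying the rows of $U$ by phases only redefines the charged-lepton fields, and it changes both the QFIM and the fidelity. Reference [11] shows that a connection term makes the QFIM covariant under passive changes of basis. That procedure transfers the QFIM of one chosen convention to the others. It does not say which convention to start from, and no lepton-flavor-conserving apparatus can single one out.

In this work we determine the convention-independent limits, with a converse and a matching measurement in each case. We obtain:

1. the invariant QFIM in closed form;
2. all attainable covariance matrices;
3. the exact error exponent for probability-degenerate solutions;
4. the minimal number of beam settings that removes all degeneracies.

Several ideas come from earlier work. The role of a missing phase reference is known from superselection rules [13], optical interferometry [14] and reference-frame-independent metrology [15]. Our covariance region has the form of a Holevo bound with nuisance parameters [16], and we attain it using Matsumoto's pure-state construction [17]. Hypothesis testing with invariant measurements was formulated in Ref. [18]. Our evaluation of the exponent uses Gurvits's capacity argument [19], and related asymptotics appear in Ref. [20]. To our knowledge, the four results above are new.

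Section II sets up the formalism. Section III treats individual sensitivities and Sec. IV simultaneous estimation. Section V concerns degenerate solutions, and Sec. VI concludes.

## II. Formalism: Neutrino Evolution and Admissible Measurements

We write $U=R_{23}U_{13}(\delta_{\rm CP})R_{12}$ in the standard parametrization. The parameters to be estimated are $\boldsymbol\Theta=(\theta_1,\dots,\theta_d)$, and $\partial_j=\partial/\partial\theta_j$.

A *setting* $k=1,\dots,K$ specifies a source flavor, an energy, a baseline, a matter profile, and a sign $s_k=+1$ for neutrinos or $s_k=-1$ for antineutrinos. It supplies $n_k=w_kN$ particles in the propagated state $\psi_k\in\mathbb C^3$, where the fractions $w_k>0$ are fixed. The sample is

$$
\Psi=\bigotimes_k\psi_k^{\otimes n_k}. \tag{1}
$$

Unless stated otherwise, all probabilities $P_{k\beta}=|\psi_{k\beta}|^2$ are nonzero.

Let $D(z)=\mathrm{diag}(z_e,1,z_\tau)$. The rephasing $U\to D(e^{i\chi})U$, with $\chi\in\mathbb R^2$, leaves the matter potential unchanged. It sends $\psi_k\to D(e^{i\chi})^{s_k}\psi_k$ up to an overall phase. Any function $\chi(\boldsymbol\Theta)$ defines an equally valid convention. On the sample, rephasing is generated by the lepton numbers

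$$
Q_\beta=\sum_{a=1}^N s_{k(a)}\,|\beta\rangle\langle\beta|_a,\qquad \beta=e,\tau, \tag{2}
$$

where $k(a)$ is the setting of particle $a$. We denote their joint eigenprojectors by $\Pi_q$ and set $p_q=\|\Pi_q\Psi\|^2$.

We call a measurement **admissible** if its operators commute with $Q_e$ and $Q_\tau$. It may act jointly on all $N$ particles. There are two reasons for this definition.

- Over distances short compared with the oscillation length, Standard Model interactions conserve each lepton number. A detector whose preparation and readout commute with these numbers therefore performs an admissible measurement.
- One may instead allow every measurement, but require the inference to be valid for every value of the unknown phases $\chi$. The limits on covariances and error probabilities derived below hold under this reading too.

For each setting define the complex two-vector

$$
\omega_k=s_k\Big(\ln\frac{\psi_{ke}}{\psi_{k\mu}},\ \ln\frac{\psi_{k\tau}}{\psi_{k\mu}}\Big). \tag{3}
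$$

Rephasing acts as $\omega_k\to\omega_k+i\chi$, with the same $\chi$ for all $k$. The invariants are thus the probabilities and the phase differences $\mathrm{Im}(\omega_k-\omega_1)$, which number $4K-2$ in total.

Let $(C_k)_{\beta\gamma}=P_{k\beta}\delta_{\beta\gamma}-P_{k\beta}P_{k\gamma}$ for $\beta,\gamma\in\{e,\tau\}$. This matrix is positive definite. On $\mathfrak h=(\mathbb C^2)^K$ define an inner product and a weighted mean,

$$
(x,y)=\sum_kw_k\,x_k^\dagger C_ky_k,\qquad
\bar x=C^{-1}\sum_kw_kC_kx_k,\qquad C=\sum_kw_kC_k. \tag{4}
$$

We identify a two-vector with the corresponding constant element of $\mathfrak h$. Then $x\mapsto\bar x$ is the orthogonal projection onto the constants. The real subspace

$$
\mathfrak h_0=\{x:\ \mathrm{Im}\,\bar x=0\} \tag{5}
$$

consists of those $x$ with $\mathrm{Re}(x,i\chi)=0$ for all real $\chi$.

The map

$$
Jx=\frac1{\sqrt N}\sum_{a}\sum_{\beta=e,\tau}s_{k(a)}\,x_{k(a)\beta}\big(|\beta\rangle\langle\beta|_a-P_{k(a)\beta}\big)\Psi \tag{6}
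$$

is an isometry, because fluctuations of different particles are uncorrelated. Its range consists of the vectors in which exactly one factor of $\Psi$ is replaced by an orthogonal vector, symmetrically within each setting. Equations (2) and (3) give

$$
(1-|\Psi\rangle\langle\Psi|)\,d\Psi=\sqrt N\,J\,d\omega,\qquad
\chi\cdot(Q-\langle Q\rangle)\Psi=\sqrt N\,J\chi. \tag{7}
$$

Writing $\zeta_j=\partial_j\omega\in\mathfrak h$, the usual QFIM per particle is therefore

$$
\mathcal F^Q_{ij}=4\,\mathrm{Re}(\zeta_i,\zeta_j). \tag{8}
$$

As usual in local estimation, a measurement may be tuned to the point $\boldsymbol\Theta_0$ at which its performance is evaluated.

## III. Individual Parameter Sensitivity and the Invariant Quantum Limit

**Result 1.** *Let $b_j=\mathrm{Im}\,\bar\zeta_j$. Then $\mathcal F^Q=\mathcal F^C+\mathcal F^{\rm coh}+\mathcal F^{\rm conv}$, where $\mathcal F^C$ is the CFI matrix of flavor counting and*

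$$
\mathcal F^{\rm coh}_{ij}=4\,(\mathrm{Im}\,\zeta_i-b_i,\ \mathrm{Im}\,\zeta_j-b_j),\qquad
\mathcal F^{\rm conv}_{ij}=4\,b_i^TCb_j. \tag{9}
$$

*(a) The matrix $\mathcal F^{\rm inv}=\mathcal F^C+\mathcal F^{\rm coh}$ is independent of the convention. By a change of convention, $\mathcal F^{\rm conv}$ can be made equal to any positive semidefinite matrix of rank at most two.*

*(b) The Fisher matrix $\mathcal I$ of every admissible measurement obeys $\mathcal I\preceq N\mathcal F^{\rm inv}$. For each direction $v$, some admissible measurement has $v^T\mathcal Iv\ge N\,v^T\mathcal F^{\rm inv}v-O(1)$.*

*(c) For $K=1$, $\mathcal F^{\rm inv}=\mathcal F^C$. Moreover, for every $N$, the outcome of any admissible measurement can be simulated from the flavor counts.*

Attainability rests on the following construction. A *sample mean* is an operator $n_k^{-1}\sum_{a\in k}A_a$, where $A$ is a one-particle operator.

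**Lemma 1.** *For each $x\in\mathfrak h_0$ there is an observable $X$ that commutes with $Q_e,Q_\tau$ and is a quadratic polynomial in sample means with $N$-independent coefficients. At $\boldsymbol\Theta_0$ it satisfies*

$$
\langle X\rangle=0,\qquad \partial_j\langle X\rangle=2\,\mathrm{Re}(x,\zeta_j),\qquad X\Psi=N^{-1/2}Jx+r, \tag{10}
$$

*where $r$ is orthogonal to the range of $J$ and $\|r\|=O(1/N)$.*

*Proof.* The functional $d\omega\mapsto2\,\mathrm{Re}(x,d\omega)$ vanishes on rephasings. It is therefore a real combination of the $dP_{k\beta}$ and the $d\,\mathrm{Im}(\omega_{k\beta}-\omega_{1\beta})$ with $k\ge2$. The former are differentials of mean flavor frequencies.

For the latter, let $T_{k\beta}$ be the sample mean of $|\mu\rangle\langle\beta|$ if $s_k=+1$, and of $|\beta\rangle\langle\mu|$ if $s_k=-1$. In both cases $T_{k\beta}$ lowers $Q_\beta$ by one unit, and its expectation is nonzero with phase $\mathrm{Im}\,\omega_{k\beta}$. Hence $T_{k\beta}T_{1\beta}^\dagger$ commutes with both charges, and its expectation has phase $\mathrm{Im}(\omega_{k\beta}-\omega_{1\beta})$. Call this phase $\gamma_0$ at $\boldsymbol\Theta_0$. The Hermitian operator

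$$
\frac1{2i}\big(e^{-i\gamma_0}T_{k\beta}T_{1\beta}^\dagger-{\rm h.c.}\big)
$$

has an expectation whose differential is a nonzero multiple of $d\,\mathrm{Im}(\omega_{k\beta}-\omega_{1\beta})$.

A real combination of these operators and the frequencies, with its mean subtracted, therefore gives an $X$ with $d\langle X\rangle=2\,\mathrm{Re}(x,d\omega)$ for every $d\omega\in\mathfrak h$.

Now write each sample mean as its expectation plus a fluctuation. The terms linear in the fluctuations map $\Psi$ into the range of $J$. The bilinear terms alter two different particles, so they give an orthogonal vector $r$ of norm $O(1/N)$. By Eq. (7), $d\langle X\rangle=2\sqrt N\,\mathrm{Re}\langle X\Psi|J\,d\omega\rangle$ for all $d\omega$. This identifies the linear part as $N^{-1/2}Jx$. ∎

*Proof of Result 1.* Differentiating Eq. (3) gives $\mathrm{Re}\,\zeta_{jk}=\tfrac12s_kC_k^{-1}\partial_jP_k$, where $P_k=(P_{ke},P_{k\tau})$. Hence

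$$
4(\mathrm{Re}\,\zeta_i,\mathrm{Re}\,\zeta_j)=\sum_kw_k\,\partial_iP_k^TC_k^{-1}\partial_jP_k=\mathcal F^C_{ij}.
$$

Splitting $\mathrm{Im}\,\zeta_j$ into its mean and the orthogonal remainder gives Eq. (9). A change of convention adds the arbitrary real two-vector $\partial_j\chi$ to both $\mathrm{Im}\,\zeta_j$ and $b_j$. This proves (a).

The statistics of an admissible measurement are the same in every convention. Choose one with $b_j=0$ at $\boldsymbol\Theta_0$. The usual inequality $\mathcal I\preceq N\mathcal F^Q$ [5] then gives the upper bound in (b).

For attainability, put

$$
y_j=\zeta_j-ib_j\in\mathfrak h_0,\qquad\text{so that}\qquad\mathcal F^{\rm inv}_{ij}=4\,\mathrm{Re}(y_i,y_j). \tag{11}
$$

Let $y=\sum_jv_jy_j$ and $F=4(y,y)$. We may assume $F>0$. Apply Lemma 1 with $x=2y/F$. The resulting observable has unit slope along $v$ and variance $1/(NF)+O(N^{-2})$. By the classical Cramér–Rao inequality, measuring it yields information at least $NF-O(1)$.

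For $K=1$, all flavor strings with given $q$ have the same amplitude in $\Psi$. Thus $\Pi_q\Psi$ is proportional to a parameter-independent vector $u_q$ of unit norm. An admissible outcome $M$ has probability $\sum_qp_q\langle u_q|M|u_q\rangle$, which is a fixed randomization of the counts $q$. Also $\mathcal F^{\rm coh}=0$ by Eq. (9). This proves (c). ∎

Admissible one-particle measurements are diagonal in flavor. The term $\mathcal F^{\rm coh}$ is therefore accessible only through joint measurements on particles from different settings.

### The CP phase

At $L/E=500$ km/GeV, Ref. [9] finds single-particle uncertainties on $\delta_{\rm CP}$ of $2.54$ from the QFI and $19.7$ from the CFI. By Result 1(c), the quantum limit at this setting is the second number.

The convention dependence can also be checked directly. It is well known that $\delta_{\rm CP}$ can be moved to the 1–2 rotation [21]. With $D_\delta=\mathrm{diag}(e^{i\delta_{\rm CP}},1,1)$ one has $D_\delta U=R_{23}R_{13}D_\delta R_{12}$. In this convention a $\nu_\mu$ evolves in vacuum into

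$$
\psi=R_{23}R_{13}\,D_\delta S_\odot D_\delta^\dagger\,R_{13}^TR_{23}^T\,\nu_\mu,\qquad
S_\odot=R_{12}\,e^{-i\,{\rm diag}(m_i^2)L/2E}R_{12}^T.
$$

Only the 12 and 21 entries of $D_\delta S_\odot D_\delta^\dagger$ depend on $\delta_{\rm CP}$. Both have modulus $\sin2\theta_{12}|\sin\Delta_{21}|$, where $\Delta_{ij}=\Delta m^2_{ij}L/4E$. The third component of $R_{13}^TR_{23}^T\nu_\mu$ is $U_{\mu3}$. The same holds for antineutrinos. Bounding the QFI by $4\|\partial_\delta\psi\|^2$ gives

$$
\mathcal F^{\rm inv}_{\delta\delta}\le4\,(1-|U_{\mu3}|^2)\sin^22\theta_{12}\sum_kw_k\sin^2\Delta_{21,k}. \tag{12}
$$

For the normal-ordering inputs of Ref. [9], $1-|U_{\mu3}|^2=0.540$ and $\sin^22\theta_{12}=0.852$, while $\Delta_{21}=0.0474$ at 500 km/GeV. The right-hand side is then $4.1\times10^{-3}$, compared with $2.54^{-2}=0.155$ in the standard convention. Every vacuum $\nu_\mu$ or $\bar\nu_\mu$ spectrum whose root-mean-square $L/E$ is at most 500 km/GeV thus has $\sigma(\delta_{\rm CP})\ge15.5/\sqrt N$.

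### A physical quantum advantage for $\theta_{23}$

In the two-flavor limit $\theta_{13}=\Delta m^2_{21}=0$, we omit the electron component. All formulas then hold with one-component vectors. Up to an overall phase,

$$
\psi_\mu=\cos\Delta+i\cos2\theta_{23}\sin\Delta,\qquad\psi_\tau=-i\sin2\theta_{23}\sin\Delta,\qquad\Delta=\Delta_{31}. \tag{13}
$$

Take two equally populated settings $\Delta=\pi/2\mp\epsilon$ with $0<\epsilon<\pi/2$. They share the probability $P=|\psi_\tau|^2=\sin^22\theta_{23}\cos^2\epsilon$. Their invariant phase $\gamma=\mathrm{Im}(\omega_1-\omega_2)$ satisfies

$$
\sin\gamma=\frac{2\cos2\theta_{23}\sin\epsilon\cos\epsilon}{1-P}. \tag{14}
$$

At maximal mixing, $\gamma=\pi$, $\zeta_{\theta_{23}}=2i\cot\epsilon\,(1,-1)$ and $C_k=\sin^2\epsilon\cos^2\epsilon$. Hence

$$
\mathcal F^C_{\theta_{23}\theta_{23}}=0,\qquad\mathcal F^{\rm inv}_{\theta_{23}\theta_{23}}=16\cos^4\epsilon. \tag{15}
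$$

A measurement on pairs attains this value. Take one neutrino from each setting and apply $\exp(-i\pi\,{\rm SWAP}/4)$. This is the type of flavor exchange generated by neutrino–neutrino forward scattering [22]. Then count flavors. The outcomes $\mu\tau$ and $\tau\mu$ have probabilities $P(1-P)(1\pm\sin\gamma)$. Since $\partial\gamma/\partial\theta_{23}=4\cot\epsilon$, they carry information $32\cos^4\epsilon$ per pair.

## IV. Multiparameter Structure and Attainable Precision

The optimal measurements for different parameters may be incompatible, so the inverse of $\mathcal F^{\rm inv}$ need not be attainable. Define $\mathcal K$ as the set of real symmetric matrices $V$ for which there exist $x_1,\dots,x_d\in\mathfrak h_0$ with

$$
2\,\mathrm{Re}(x_i,\zeta_j)=\delta_{ij},\qquad V\succeq\Gamma,\qquad\Gamma_{ij}=(x_i,x_j). \tag{16}
$$

On $\mathfrak h_0$, the vector $\zeta_j$ in the first condition may be replaced by $y_j$. The set $\mathcal K$ is therefore independent of the convention. Minimizing a weighted variance $\mathrm{Tr}\,WV$ over $\mathcal K$ is a semidefinite program whose size does not depend on $N$.

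**Result 2.** *(a) For every $N$, each admissible locally unbiased estimator has $N\,\mathrm{Cov}\in\mathcal K$.*

*(b) For each $V\in\mathcal K$, there are admissible locally unbiased estimators with $N\,\mathrm{Cov}=V+O(N^{-1/2})$.*

*(c) The set $\mathcal K$ is nonempty exactly when $\mathcal F^{\rm inv}$ is invertible. In that case every $V\in\mathcal K$ obeys $V\succeq(\mathcal F^{\rm inv})^{-1}$, and $2(\mathcal F^{\rm inv})^{-1}\in\mathcal K$. The matrix $(\mathcal F^{\rm inv})^{-1}$ itself lies in $\mathcal K$ exactly when*

$$
\mathrm{Im}(\zeta_i-\bar\zeta_i,\ \zeta_j-\bar\zeta_j)=0\quad\text{for all }i,j. \tag{17}
$$

*Proof of (a).* Let the outcome $M_m$ give the estimate $\theta_{0i}+\vartheta_{im}$, and put $X_i=\sum_m\vartheta_{im}M_m$. Holevo's inequality [5] states that $\mathrm{Cov}\succeq[\langle X_i\Psi|X_j\Psi\rangle]$.

Set $x_i=\sqrt N\,J^\dagger X_i\Psi$. Since $JJ^\dagger$ is a projector, $N\,\mathrm{Cov}\succeq\Gamma$. Local unbiasedness and Eq. (7) give $2\,\mathrm{Re}(x_i,\zeta_j)=\delta_{ij}$. Finally,

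$$
(x_i,\chi)=\langle X_i\,\chi\cdot(Q-\langle Q\rangle)\rangle
$$

is real, because the two Hermitian operators commute. Thus $x_i\in\mathfrak h_0$. The same conclusion holds for any estimator whose mean is stationary under changes of $\chi$.

*Proof of (b).* We use Matsumoto's construction [17] in the following form. Let $\phi\ne0$ and $\xi_i$ be vectors with $\langle\phi|\xi_i\rangle$ real. Let $V'$ be a real matrix with $V'\succeq[\langle\xi_i|\xi_j\rangle]$. Then there are a measurement and real numbers $\vartheta_{im}$ such that

$$
\sum_m\vartheta_{im}M_m\phi=\xi_i,\qquad\sum_m\vartheta_{im}\vartheta_{jm}\langle\phi|M_m|\phi\rangle=V'_{ij}. \tag{18}
$$

To see this, adjoin an orthogonal space containing vectors $\eta_i$ with Gram matrix $V'-[\langle\xi_i|\xi_j\rangle]$. The vectors $\phi$ and $\xi_i+\eta_i$ have real inner products. Choose an orthonormal basis $e_m$ of their real span with all $\langle e_m|\phi\rangle\neq0$. Set $\vartheta_{im}=\langle e_m|\xi_i+\eta_i\rangle/\langle e_m|\phi\rangle$, and assign zero to the orthogonal complement. Compressing these projectors to the original space gives Eq. (18).

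Now take $x_i$ satisfying Eq. (16), and let $X_i$ be the observables of Lemma 1. Then

$$
\langle X_i\Psi|X_j\Psi\rangle=\Gamma_{ij}/N+O(N^{-2}). \tag{19}
$$

The commutator of two sample means of one setting is $1/n_k$ times a sample mean. Hence $N[X_i,X_j]$ is a fixed polynomial in sample means.

Sample means $A_l$ are bounded, and $\|(A_l-a_l)\Psi\|=O(N^{-1/2})$ for $a_l=\langle A_l\rangle$. The same estimate holds for their products, by the identity

$$
A_1\cdots A_m-a_1\cdots a_m=\sum_lA_1\cdots A_{l-1}(A_l-a_l)\,a_{l+1}\cdots a_m.
$$

Together with Eq. (19), this gives

$$
\Big\|\Big(\frac{[X_i,X_j]}{2i}-\frac{\mathrm{Im}\,\Gamma_{ij}}N\Big)\Psi\Big\|=O(N^{-3/2}). \tag{20}
$$

In each lepton-number sector define

$$
\Gamma^q_{ij}=\langle X_i\Psi|\Pi_q|X_j\Psi\rangle,\qquad\Omega^q=\mathrm{Im}\,\Gamma^q-\frac{p_q}N\,\mathrm{Im}\,\Gamma.
$$

Because the $X_i$ commute with $\Pi_q$, the entry $\Omega^q_{ij}$ is the inner product of $\Pi_q\Psi$ with the vector in Eq. (20). The Cauchy–Schwarz inequality over $q$ then gives $\sum_q\|\Omega^q\|=O(N^{-3/2})$.

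Consider the real matrix

$$
V^q=\mathrm{Re}\,\Gamma^q+\frac{p_q}N(V-\mathrm{Re}\,\Gamma)+\|\Omega^q\|\,\mathbb 1.
$$

It satisfies

$$
V^q-\Gamma^q=\frac{p_q}N(V-\Gamma)+\|\Omega^q\|\,\mathbb 1-i\Omega^q\succeq0.
$$

Apply Eq. (18) inside each sector, with $\phi=\Pi_q\Psi$, $\xi_i=\Pi_qX_i\Psi$ and $V'=V^q$. The direct sum of these measurements is admissible. Its first-moment operators act on $\Psi$ exactly as the $X_i$ do, so the estimator is locally unbiased. Its covariance is $\sum_qV^q=V/N+O(N^{-3/2})$.

*Proof of (c).* Write $\mathcal F=\mathcal F^{\rm inv}$. The constraints $2\,\mathrm{Re}(x_i,y_j)=\delta_{ij}$ require the $y_j$ to be independent over the reals, which means that $\mathcal F$ is invertible. In that case $x_i^0=2\sum_j(\mathcal F^{-1})_{ij}y_j$ is a solution, and its Gram matrix $\Gamma^0$ has real part $\mathcal F^{-1}$. Since $2\mathcal F^{-1}-\Gamma^0=\Gamma^{0*}\succeq0$, we have $2\mathcal F^{-1}\in\mathcal K$.

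Any other solution is $x_i^0+x_i'$ with $\mathrm{Re}(x_i',y_j)=0$. Therefore

$$
V\succeq\mathrm{Re}\,\Gamma=\mathcal F^{-1}+[\mathrm{Re}(x_i',x_j')].
$$

The value $V=\mathcal F^{-1}$ is possible exactly when $x'=0$ and $\Gamma^0$ is real, that is, when $\mathrm{Im}(y_i,y_j)=0$. The orthogonal decomposition $y_j=(\zeta_j-\bar\zeta_j)+\mathrm{Re}\,\bar\zeta_j$ turns this into Eq. (17). ∎

The rank of $\mathcal F^{\rm inv}$ is at most $4K-2$. For a single setting, the rank-two limit of flavor counting [12] thus applies to every admissible measurement, in place of the rank-four limit of the unrestricted QFIM [10,11]. In particular, $\theta_{23}$, $\delta_{\rm CP}$ and $\Delta m^2_{31}$ cannot be estimated jointly from one setting. The finite marginal errors obtained in Ref. [9] by inverting the $3\times3$ QFIM are finite only because of $\mathcal F^{\rm conv}$.

## V. Information Geometry of Probability-Degenerate Solutions

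Consider two parameter sets with samples $\Psi$ and $\Psi'$. We call the samples *equivalent* if a single rephasing carries every $\psi_k$ to $\psi'_k$, up to overall phases.

The ordinary fidelity changes when one of the two mixing matrices is rephased. Its correct replacement involves a maximization over *complex* rephasings:

$$
f=\sup_{z_e,z_\tau\in\mathbb C\setminus\{0\}}\ \prod_k\left(\frac{|\langle\psi'_k|D(z)^{s_k}\psi_k\rangle|^2}{\|D(z)^{s_k}\psi_k\|^2}\right)^{w_k}. \tag{21}
$$

**Result 3.** *(a) Consider admissible tests that never reject $\Psi$ when it is true. The smallest probability $\beta_N$ of accepting $\Psi$ when $\Psi'$ is true satisfies*

$$
f^N\le\beta_N\le(N+1)^4f^N. \tag{22}
$$

*(b) Suppose that $P_{k\beta}=P'_{k\beta}$ for all $k$ and $\beta$. With equal priors, the smallest error probability of an admissible test satisfies*

$$
\tfrac14f^N\le P_{\rm err}\le\tfrac12(N+1)^4f^N. \tag{23}
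$$

*The exact error exponent is thus $-\ln f$. It is positive unless the samples are equivalent.*

We first bound the coefficients of the generating function

$$
\mathcal P(u)=\sum_qp_qu^q=\prod_k\big(P_{k\mu}+P_{ke}u_e^{s_k}+P_{k\tau}u_\tau^{s_k}\big)^{n_k},\qquad u^q=u_e^{q_e}u_\tau^{q_\tau}.
$$

The argument is that of Gurvits [19].

**Lemma 2.** *If $p_q>0$, there exist $u_e,u_\tau>0$ with $\mathcal P(u)\le(N+1)^2p_qu^q$.*

*Proof.* Let $g(t)=\sum_{j=0}^Na_jt^j$ have nonnegative coefficients and only real zeros. By Newton's inequalities, its coefficients are log-concave without internal zeros. If $a_m>0$, some $t>0$ therefore makes $a_mt^m$ the largest term, and then $g(t)\le(N+1)a_mt^m$.

Multiply $\mathcal P$ by $(u_eu_\tau)^{\bar N}$, where $\bar N$ is the number of antineutrinos. This shifts the exponents and gives a polynomial of degree at most $N$ in each variable. The polynomial has no zeros with both variables in the open upper half-plane, since each factor of $\mathcal P$ has a nonzero imaginary part there.

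Differentiating in $u_e$ and setting $u_e=0$ preserve this property, unless the result vanishes identically (Ref. [23], Lemma 2.4). The coefficient of the required power of $u_e$ is therefore a nonzero polynomial in $u_\tau$ with only real zeros. Choose $u_\tau$ by applying the one-variable estimate to it.

At this $u_\tau$, the full polynomial is a product of real linear factors in $u_e$. A second application fixes $u_e$ and completes the proof. ∎

*Proof of Result 3.* An admissible acceptance operator that fixes $\Psi$ fixes every $\Pi_q\Psi$. The best test is therefore the projector onto the span of these vectors. With $c_q=\langle\Psi'|\Pi_q\Psi\rangle$,

$$
\beta_N=\sum_q\frac{|c_q|^2}{p_q}. \tag{24}
$$

That span contains the vector

$$
\Psi_z=\sum_qz^q\,\Pi_q\Psi=\bigotimes_k\big(D(z)^{s_k}\psi_k\big)^{\otimes n_k}.
$$

Hence $\beta_N\ge|\langle\Psi'|\Psi_z\rangle|^2/\|\Psi_z\|^2$ for all $z$, which is the lower bound in Eq. (22).

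For the upper bound, Eq. (21) gives

$$
\Big|\sum_qc_qz^q\Big|^2\le f^N\,\mathcal P(|z_e|^2,|z_\tau|^2).
$$

Cauchy's coefficient estimate then gives $|c_q|^2u^q\le f^N\mathcal P(u)$ for all positive $u$. By Lemma 2, $|c_q|^2/p_q\le(N+1)^2f^N$. There are at most $(N+1)^2$ sectors, which proves (a).

In (b), $p'_q=p_q$. Within each sector one must distinguish two equally likely pure states with fidelity $f_q=|c_q|^2/p_q^2$. Helstrom's formula [5] gives

$$
P_{\rm err}=\tfrac12\sum_qp_q\big(1-\sqrt{1-f_q}\big).
$$

This lies between $\beta_N/4$ and $\beta_N/2$, which proves Eq. (23).

Finally, suppose that $f=1$. Along a maximizing sequence, the ray of $D(z)^{s_k}\psi_k$ converges to that of $\psi'_k$ for every $k$. The components of $\psi_1$ and $\psi'_1$ are nonzero and have equal moduli. Thus $z$ converges to a pair of phases, and the samples are equivalent. ∎

For a single setting, Result 1(c) shows that the optimal test uses only the counts. The solutions $(43^\circ,212^\circ)$ and $(47^\circ,274^\circ)$ of Ref. [9] can therefore be separated at a $P_{\mu e}$-degenerate point only through their difference in $P_{\mu\mu}$. With several settings, solutions that agree in *all* probabilities can be separated.

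### The octant

In the two-setting example of Eq. (13), the change $\theta_{23}\to\pi/2-\theta_{23}$ preserves all probabilities and reverses $\gamma$.

On the Bloch sphere, both states $\psi'_k$ have the polar angle $\vartheta$, where $\sin^2\vartheta=4P(1-P)$. The matrix $D(z)$ moves both $\psi_k$ to an arbitrary common polar angle $\vartheta'$. It leaves azimuthal mismatches $\alpha_k$ subject only to $\alpha_1-\alpha_2=2\gamma$. The two fidelities in Eq. (21) are

$$
\tfrac12(1+\cos\vartheta\cos\vartheta'+\sin\vartheta\sin\vartheta'\cos\alpha_k).
$$

Their arithmetic mean is largest when $\cos\alpha_1=\cos\alpha_2=|\cos\gamma|$, and there it equals their geometric mean. Maximizing over $\vartheta'$ gives

$$
f=\tfrac12\Big[1+\sqrt{1-4P(1-P)\sin^2\gamma}\Big]. \tag{25}
$$

Take $\theta_{23}=43^\circ$ against $47^\circ$, with $\epsilon=30^\circ$. This corresponds to $L/E\simeq330$ and $660$ km/GeV. Equations (14) and (25) give $f=0.9891$. Asymptotically, the optimal error falls by a factor of $e$ for every 92 neutrinos, while flavor counting does no better than guessing.

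### Removal of all degeneracies

We now return to three flavors. The map $H\to-H^*$ conjugates every vacuum state, so it reverses every invariant phase. By Result 3, it is resolved as soon as one of these phases is not a multiple of $\pi$. A much stronger statement holds.

Fix a length $\ell$. Let $\mathcal H_\ell$ be the set of constant Hamiltonians whose three eigenvalues are distinct and lie in an interval shorter than $\pi/\ell$, and whose eigenvectors all have nonzero $\nu_\mu$ components. We identify Hamiltonians that differ by a rephasing and a multiple of the identity.

**Result 4.** *(a) The three states $\psi_j=e^{-iHj\ell}\nu_\mu$, $j=1,2,3$, taken up to equivalence, determine $H\in\mathcal H_\ell$ uniquely.*

*(b) For any two vacuum settings with a $\nu_\mu$ or $\bar\nu_\mu$ source, there are two inequivalent mass-squared matrices that give the same states. They can be chosen with distinct eigenvalues, nonzero $U_{\mu i}$ and arbitrarily small splittings.*

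*Proof of (a).* Put $S=e^{-iH\ell}$ and $\psi_0=\nu_\mu$. The overlap $\langle\psi_j|\psi_{j+1}\rangle=\langle\nu_\mu|S|\nu_\mu\rangle$ is independent of $j$. It is nonzero, because it is an average of phases lying in an open half-plane. The vectors $\psi_0,\psi_1,\psi_2$ are independent, since their determinant in the eigenbasis is a nonzero multiple of a Vandermonde determinant.

Let $H'\in\mathcal H_\ell$ give equivalent states. After rephasing $H'$, we have $\psi'_j=e^{i\alpha_j}\psi_j$ with $\alpha_0=0$. The overlap $\langle\psi'_j|\psi'_{j+1}\rangle$ is also independent of $j$. Hence $\alpha_{j+1}-\alpha_j$ equals a constant $\alpha$ modulo $2\pi$.

It follows that $S'\psi_j=e^{i\alpha}S\psi_j$ for $j=0,1,2$, so $S'=e^{i\alpha}S$. The two Hamiltonians therefore have the same eigenvectors, and their corresponding eigenvalue differences agree modulo $2\pi/\ell$. All these differences are smaller than $\pi/\ell$ in modulus, so they agree exactly.

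*Proof of (b).* Let $\mathsf M$ be the mass-squared matrix and put $t_k=s_kL_k/2E_k$. After complex conjugation of any antineutrino state, the two states are $e^{-i\mathsf Mt_k}\nu_\mu$. Together with $\nu_\mu$, for which $t_0=0$, they have the Gram matrix

$$
G_{jk}=A(t_k-t_j),\qquad A(t)=\sum_i|U_{\mu i}|^2e^{-i\lambda_it},
$$

where the $\lambda_i$ are the eigenvalues of $\mathsf M$.

For small $m>0$, choose matrices $\mathsf M_a$ with

$$
(\lambda_i)=\big(-m,\ \tfrac m2\cos a,\ m\big),\qquad(|U_{\mu i}|^2)=\big(\tfrac13+\tfrac16\sin a,\ \tfrac13,\ \tfrac13-\tfrac16\sin a\big).
$$

The shift $a\to a+\pi$ reflects this spectral distribution, and therefore conjugates $G$. The continuous function $\mathrm{Im}(G_{01}G_{12}G_{20})$ changes sign under the shift, so it vanishes at some $a$.

At that $a$, the matrix $G$ can be made real by changing the phases of the three vectors. The triples belonging to $\mathsf M_a$ and $\mathsf M_{a+\pi}$ then have the same Gram matrix up to such phases. Hence a unitary $Y$ maps the second triple to the first, up to phases.

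The matrix $Y\mathsf M_{a+\pi}Y^\dagger$ gives the same two states as $\mathsf M_a$. Its $\nu_\mu$ spectral distribution is the reflected one, which is not a translate of the original. Rephasing preserves this distribution, so the two matrices are inequivalent. ∎

The pairs in (b) establish that three settings are needed for uniqueness on the whole parameter domain. We do not claim that they lie near the measured parameters.

In vacuum, the restriction in (a) says that the first setting lies below the first oscillation maximum. The values $L/E=250$, $500$ and $750$ km/GeV qualify, and they fix all six parameters and the mass ordering. At fixed energy, the result also covers constant-density matter, including nonstandard interactions.

Combining Results 3 and 4, any two inequivalent Hamiltonians in $\mathcal H_\ell$ with nonzero probabilities can be distinguished with exponentially small error. Flavor counts suffice when some probability differs, and Eq. (23) applies otherwise.

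## VI. Conclusion

We have determined the quantum limits on neutrino oscillation parameters that are independent of the phase convention of the mixing matrix. They change the picture obtained from the standard QFIM in two ways.

For a single setting, flavor counting is optimal for estimation and for discrimination. The QFI–CFI gaps found there do not correspond to information that a lepton-flavor-conserving detector could recover.

For several settings, additional information resides in the phase differences between them. Equation (9) gives its amount, and Eq. (16) gives all attainable covariance matrices. The quantity $f$ of Eq. (21) fixes the exact rate at which probability-degenerate solutions can be separated. Three equally spaced settings remove every degeneracy within the stated range of splittings, whereas two settings do not.

The analysis assumes pure states with resolved energies, and measurements made after propagation. It does not cover protocols that alternate interactions with further oscillation. The collective measurements respect the conservation laws of the Standard Model but are far beyond present technology. Finite energy resolution and decoherence are natural extensions.

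## References

[1] Y. Fukuda *et al.* (Super-Kamiokande), Phys. Rev. Lett. **81**, 1562 (1998); Q. R. Ahmad *et al.* (SNO), Phys. Rev. Lett. **89**, 011301 (2002).

[2] I. Esteban *et al.*, JHEP **12** (2024) 216.

[3] V. Barger, D. Marfatia and K. Whisnant, Phys. Rev. D **65**, 073023 (2002).

[4] P. Coloma and T. Schwetz, Phys. Rev. D **94**, 055005 (2016).

[5] C. W. Helstrom, *Quantum Detection and Estimation Theory* (Academic Press, 1976); A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory* (North-Holland, 1982).

[6] E. C. Nogueira *et al.*, Int. J. Quantum Inf. **15**, 1750045 (2017), for the earlier two-flavor analysis.

[7] C. Frugiuele, M. G. Genoni, M. Ignoti and M. G. A. Paris, arXiv:2602.16534.

[8] N. R. S. Chundawat, L. A. Delgadillo and Y.-F. Li, arXiv:2605.30404.

[9] B. Yadav, A. Subba and Y. Shi, arXiv:2606.30222.

[10] J. Huang, T. Ohlsson, S. Vihonen and S. Zhou, arXiv:2606.28275.

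[11] J. Lu, arXiv:2608.23654.

[12] J. Loulijat, A. Slaoui, M. Gouighri and B. Teklu, arXiv:2609.36038.

[13] S. D. Bartlett, T. Rudolph and R. W. Spekkens, Rev. Mod. Phys. **79**, 555 (2007).

[14] M. Jarzyna and R. Demkowicz-Dobrzański, Phys. Rev. A **85**, 011801 (2012).

[15] S. Imai, O. Gühne and G. Tóth, arXiv:2410.10518.

[16] J. Suzuki, Y. Yang and M. Hayashi, J. Phys. A **53**, 453001 (2020).

[17] K. Matsumoto, J. Phys. A **35**, 3111 (2002).

[18] F. Hiai, M. Mosonyi and M. Hayashi, J. Math. Phys. **50**, 103304 (2009).

[19] L. Gurvits, Electron. J. Combin. **15**, R66 (2008).

[20] C. Franks and M. Walter, arXiv:2004.14872.

[21] P. B. Denton and R. Pestes, JHEP **05** (2021) 139.

[22] J. Pantaleone, Phys. Lett. B **287**, 128 (1992).

[23] D. G. Wagner, Bull. Amer. Math. Soc. **48**, 53 (2011).
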